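\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\exim}{\text{EXIM}}
\newcommand{\ba}{\backslash}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title[Excluding $M(K_4\ba e)$ as an induced minor]
{The binary matroids with no $M(K_4\ba e)$ as an induced minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{05B35}

\begin{abstract}
Douthitt and Oxley determined the classes of binary matroids that arise by
excluding two of $M(C_4)$, $M(K_4\ba e)$, $M(K_4)$, and $F_7$ as induced
minors. Nearly all of their argument concerns the three pairs containing
$M(K_4\ba e)$, and it relies on several structure theorems, including
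Seymour's decomposition of regular matroids. In this paper, we use only linear
algebra over $GF(2)$ to determine the class that arises by excluding
$M(K_4\ba e)$ alone. The results for the three pairs follow at once.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We use the matroid terminology of \cite{oxley}. All matroids in this paper are
simple and binary, so we always simplify after contracting. An \textit{induced
minor} of $M$ is the restriction of a contraction of $M$ to one of its flats.
The class of matroids having none of $N_1,\dots,N_k$ as an induced minor is
denoted by $\exim(N_1,\dots,N_k)$. When each $N_j$ is connected of rank three,
a matroid is in this class exactly when all of its components are, and
one-element components are irrelevant. We therefore list only connected
matroids, and take these to have at least two elements.

The connected matroids of rank three are $M(C_4)$, $M(K_4\ba e)$, $M(K_4)$,
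and $F_7$. Douthitt and Oxley described $\exim(M(C_4),M(K_4))$ in \cite{do1}
and went on to treat the other five pairs in \cite{do3}. Two of the five reduce
quickly to classical excluded-minor theorems. The remaining three give their
main results \cite[Theorems 1.2--1.4]{do3}.

\begin{theorem}\label{pairK4}
A connected matroid is in $\exim(M(K_4\ba e),M(K_4))$ if and only if it is a
circuit, a projective geometry, or an affine geometry.
\end{theorem}

\begin{theorem}\label{pairF7}
A connected matroid is in $\exim(M(K_4\ba e),F_7)$ if and only if it is a
circuit, the cycle matroid of a complete graph, or $F_7^*$.
\end{theorem}

\begin{theorem}\label{pairC4}
A connected matroid is in $\exim(M(K_4\ba e),M(C_4))$ if and only if it is the
cycle matroid of a complete graph, or a projective geometry with at most one
point deleted.
\end{theorem}

In \cite{do3}, these theorems have three separate proofs, each using a
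reduction to the $3$-connected case. The proof of Theorem~\ref{pairF7} invokes
Seymour's decompositions of regular matroids and of binary matroids with no
$F_7$-minor, together with Hall's theorem on $K_{3,3}$-minors. The proof of
Theorem~\ref{pairC4} combines a case analysis in rank four with Tutte's
excluded-minor theorems, a theorem of McNulty and Wu on connected hyperplanes,
and the description of the densest regular matroids.

We obtain all three theorems, without any of these tools, from one stronger
result, which appears to be new. Write $P_r$ for $PG(r-1,2)$, and $P_r\ba P_i$
for the matroid obtained from it by deleting a flat of rank $i$. These are the
geometries of Bose and Burton \cite{bb}.

\begin{theorem}\label{main}
A connected matroid is in $\exim(M(K_4\ba e))$ if and only if it is isomorphic
to one of the following:
\begin{enumerate}[label=(\roman*)]
\item $M(C_n)$ or $M(K_n)$, where $n\ge 3$;
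\item $P_r\ba P_i$, where $0\le i\le r-2$;
\item $AG(r-1,2)$, where $r\ge3$; or
\item a single-element deletion $AG(r-1,2)\ba p$, where $r\ge 4$.
\end{enumerate}
\end{theorem}

The graphic case of Theorem~\ref{main} is \cite[Lemma 2.5]{do3}. Cycles and
complete graphs also arise in the related work of Oxley and Pfeil \cite{op} on
matroids that stay connected whenever a flat is contracted. The idea of
recovering a matroid from a connected hyperplane comes from the proof of
Theorem~\ref{pairC4} in \cite{do3}. As in that paper and in the work of Nelson
and Nomoto \cite{nn}, we keep track of the points of the ambient projective
geometry that are missing from the matroid.

In Section~\ref{enlarge}, we show that a connected member of
$\exim(M(K_4\ba e))$ can be grown from any connected flat, one rank at a time.
In Section~\ref{avoid}, we prove Theorem~\ref{main} by growing it from
$M(K_5)$, from a triangle, or from a $4$-circuit. In Section~\ref{pairs}, we
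deduce Theorems~\ref{pairK4}--\ref{pairC4} and, for completeness, treat the two
easy pairs.

\section{Enlarging a flat}\label{enlarge}

This section sets up the induction. We regard the ground set $E$ of $M$ as a
spanning set of non-zero vectors in a vector space $V$ over $GF(2)$. For a set
$S$ of vectors, $\spn{S}$ is its span and $\sum S$ is its sum. The flats of $M$
are the intersections of $E$ with subspaces, and we identify a flat $F$ with
$M|F$. It is \textit{cyclic} if it has no coloops. The elements of $M/Q$ are
the non-zero images in $V/\spn{Q}$ of the members of $E$.

Suppose that $E=V-U$ for a proper subspace $U$, and let $e\in E$. Every pair
$\{v,v+e\}$ meets $E$, so $M/e$ is a projective geometry. When $U$ is a
hyperplane, every such pair meets $E$ exactly once. Hence, for a set $D$ of
points of $AG(r-1,2)$ and a point $e$ not in $D$,
\begin{equation}\label{affcon}
(AG(r-1,2)\ba D)/e \text{ is } P_{r-1} \text{ with exactly } |D|
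\text{ points deleted.}
\end{equation}

Call $M(K_4\ba e)$ a \textit{diamond}, and call the members of
$\exim(M(K_4\ba e))$ \textit{diamond-free}. Any five non-zero vectors of a
$3$-dimensional space form a diamond. Thus, if $M$ is diamond-free, $L$ is a
$2$-dimensional subspace, and $x\in V-L$, then
\begin{equation}\label{five}
|E\cap L|+|E\cap(x+L)|\ne 5.
\end{equation}
In particular, if $E\cap L$ is a triangle, then $|E\cap (x+L)|\neq 2$. The
first lemma extends this from triangles to all cyclic flats.

\begin{lemma}\label{nottwo}
Let $F$ be a cyclic flat of a diamond-free matroid $M$, and let $A$ be a coset
of $\spn{F}$ other than $\spn{F}$. Then $|E\cap A|\ne2$.
\end{lemma}

\begin{proof}
Suppose that $E\cap A=\{x,y\}$, so $F\cup\{x,y\}$ is a flat. Take a basis $B$
of $F$ and an element $b$ of $B$ that occurs in the expansion of $x+y$. As $b$
is not a coloop of $F$, it occurs in the expansion of some $f$ in $F-B$, along
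with a second element $b'$ of $B$. Contracting $B-\{b,b'\}$ turns $F$ into the
triangle $\{b,b',f\}$ and keeps $x$ and $y$ distinct. It therefore turns
$F\cup\{x,y\}$ into a diamond, a contradiction.
\end{proof}

An \textit{enlargement} of a flat $F$ is a set $F\cup X$, where $X=E\cap A$ for
a coset $A$ of $\spn{F}$ other than $\spn{F}$, and $|X|\ge2$. It is a flat of
rank $r(F)+1$, with span $\spn{F}\cup A$.

\begin{lemma}\label{grow}
In a connected diamond-free matroid $M$, every non-empty proper cyclic flat $F$
has an enlargement.
\end{lemma}

\begin{proof}
Let $W=\spn{F}$. Call a subset of $E-F$ a \textit{link} if its sum is a
non-zero vector of $W$. Since $M$ is connected, $W\cap\spn{E-F}\ne\{0\}$, so
links exist. Let $P$ be a smallest link and let $d=\sum P$. As $F$ is a flat,
$P$ has two distinct elements $x$ and $y$. Put $Q=P-\{x,y\}$. It suffices to
show that $Q$ is empty.

No non-empty proper subset of $P$ has its sum in $W$, for otherwise that subset
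or its complement in $P$ would be a smaller link. Thus $W\cap\spn{Q}=\{0\}$ and
$x\notin W+\spn{Q}$. So $W$ embeds in $V/\spn{Q}$, where $x$ and $y$ become the
distinct members $x$ and $x+d$ of a coset of $W$ other than $W$. Moreover, $F$
is a flat of $M/Q$, since an element of $E-F$ whose image is a non-zero vector
of $W$ would form, with a subset of $Q$, a link smaller than $P$.

By Lemma~\ref{nottwo}, the coset contains a third element of $M/Q$. Hence some
$z$ in $E-(F\cup P)$ satisfies $z=x+w+\sum Q'$, where $w\in W-\{0,d\}$ and
$Q'\subseteq Q$. Now $Q'\cup\{x,z\}$ and $(Q-Q')\cup\{y,z\}$ are links, with
sums $w$ and $w+d$. Neither is smaller than $P$, so $Q'=Q$ and $Q'=\emptyset$.
\end{proof}

Applying Lemma~\ref{grow} to a largest flat in a given family yields the
induction principle that we shall use.

\begin{corollary}\label{induct}
Let $M$ be connected and diamond-free, and let $\mathcal F$ be a non-empty
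family of non-empty cyclic flats of $M$. If $\mathcal F$ contains all
enlargements of its members, then $E\in\mathcal F$.
\end{corollary}

We also need a counting lemma. An \textit{affine plane} is a coset of a
$2$-dimensional subspace.

\begin{lemma}\label{count}
Let $A$ be a coset of a subspace of $V$, and let $X\subseteq A$ with
$|X|\ge2$. If no affine plane in $A$ contains exactly two members of $X$, then
$|A-X|\le1$.
\end{lemma}

\begin{proof}
Take distinct $x$ and $y$ in $X$, and partition $A$ into the pairs
$\{z,z+x+y\}$. Each pair other than $\{x,y\}$ forms an affine plane with
$\{x,y\}$, and so meets $X$. Hence $|X|>|A|/2$. If $|A-X|\ge2$, then $A-X$ also
satisfies the hypothesis, so $|A-X|>|A|/2$, a contradiction.
\end{proof}

\section{Avoiding $M(K_4\ba e)$ as an induced minor}\label{avoid}

In this section, we prove Theorem~\ref{main}. In
Lemmas~\ref{star}--\ref{affine}, the matroid $M$ is connected and diamond-free.
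When a flat $F$ is isomorphic to $M(K_n)$, we identify $\spn{F}$ with the space
of even subsets of $\{1,\dots,n\}$ under symmetric difference, and $F$ with the
set of $2$-element subsets. We abbreviate $\{i,j\}$ to $ij$, and similarly for
larger sets.

\begin{lemma}\label{star}
Let $F\cup X$ be an enlargement of a flat $F\cong M(K_n)$, where $n\ge4$.
Suppose that some $x$ in $X$ satisfies $x+y\in F$ for all $y$ in $X-\{x\}$.
Then $F\cup X\cong M(K_{n+1})$.
\end{lemma}

\begin{proof}
Let $G$ be the graph on $\{1,\dots,n\}$ whose edges are these sums $x+y$. It
has an edge $ij$. For each other vertex $k$, applying \eqref{five} to
$\spn{ij,ik}$ shows that $ik$ or $jk$ is an edge. Thus $G$ has no isolated
vertices. If $G$ had disjoint edges $ij$ and $kl$, then, as neither $ijkl$ nor
$x+ijkl$ is in $E$, the subspace $\spn{ij,kl}$ would violate \eqref{five}.
Since $n\geq 4$, it follows that $G$ is a spanning star, say with center $1$.
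Labeling $x$ by $\{1,n+1\}$ and each $x+1i$ by $\{i,n+1\}$ gives the
isomorphism.
\end{proof}

\begin{lemma}\label{clique}
If $M$ has a flat isomorphic to $M(K_5)$, then $M$ is the cycle matroid of a
complete graph.
\end{lemma}

\begin{proof}
Let $F\cup X$ be an enlargement of a flat $F\cong M(K_n)$, where $n\ge5$. By
Corollary~\ref{induct} and Lemma~\ref{star}, it suffices to show that
$x+y\in F$ for all distinct $x$ and $y$ in $X$. Suppose instead that the even
set $x+y$ contains $1234$, say. After contracting all edges with both ends in
$\{5,\dots,n\}$, we may assume that $n=5$ and $y=x+1234$.

Apply Lemma~\ref{nottwo} to the copy of $M(K_4)$ on $\{1,2,3,4\}$. The coset
containing $x$ and $y$ has a third element of $E$, which we may take to be
$x+12$. Applying \eqref{five} to $\spn{12,34}$ then gives $x+34\in E$. Next
apply \eqref{five} to the subspaces
\[
\{0,12,1345,2345\}\quad\text{and}\quad\{0,34,1235,1245\}.
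\]
This shows that $E$ omits one of $x+1345$ and $x+2345$, and one of $x+1235$ and
$x+1245$. Interchanging $1$ with $2$, and $3$ with $4$, as necessary, we may
assume that it omits $x+1345$ and $x+1235$. Then the elements of $M/x$ in
$\spn{1234,1345,1235}$ are precisely $1234$, $13$, $24$, $25$, and $45$. These
form a diamond, a contradiction.
\end{proof}

\begin{lemma}\label{bose}
If $M$ has a triangle but no flat isomorphic to $M(K_5)$, then
$M\cong P_r\ba P_i$, where $0\le i\le r-2$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of the flats $F=W-U$, where $W=\spn{F}$ and $U$ is a
subspace of $W$ of codimension at least two. Every triangle is in $\mathcal F$.
Each element of such a flat $F$ lies in a subspace of $W$ complementary to $U$,
and hence in a triangle of $F$. In particular, $F$ is cyclic. Note also that,
for every triangle $T$ of $F$ and every non-zero $u$ in $U$,
\begin{equation}\label{k4}
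E\cap\spn{T,u}=\spn{T,u}-\{0,u\}\cong M(K_4).
\end{equation}

Let $F\cup X$ be an enlargement of $F$, and let $A$ be the coset of $W$
containing $X$. Then $X$ meets at least two cosets of $U$. Otherwise, take
distinct $x$ and $y$ in $X$, any triangle $T$ of $F$, and $u=x+y$. The coset
$x+\spn{T,u}$ meets $E$ in $\{x,y\}$, contrary to Lemma~\ref{nottwo}.

Now let $x\in X$ and $u\in U-\{0\}$. Choose $y$ in $X$ with $x+y\notin U$, and
a triangle $T$ of $F$ containing $x+y$. If $x+u\notin X$, then
Lemma~\ref{star}, applied to the flat in \eqref{k4} and the coset
$x+\spn{T,u}$, produces a flat isomorphic to $M(K_5)$. Hence $x+u\in X$, so $X$
is a union of at least two cosets of $U$.

Finally, write $W=U\oplus W'$, and let $A'$ be a coset of $W'$ in $A$. Then
$A'$ has exactly one vector from each coset of $U$ in $A$. All non-zero vectors
of $W'$ are in $E$, so, by \eqref{five}, no affine plane in $A'$ contains
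exactly two members of $X$. By Lemma~\ref{count}, $|A'-X|\le1$. Thus $A-X$ is
empty or is a single coset $z+U$. The complement of $F\cup X$ in $W\cup A$ is
therefore $U$ or $U\cup(z+U)$, a subspace of codimension at least two. So
$F\cup X\in\mathcal F$, and Corollary~\ref{induct} applies.
\end{proof}

\begin{lemma}\label{affine}
If $M$ has no triangle, then $M$ is a circuit, or an affine geometry of rank at
least four with at most one point deleted.
\end{lemma}

\begin{proof}
Let $C$ be a smallest circuit, and assume that $C\ne E$. As $\sum C=0$, every
vector of $\spn{C}$ is a sum of at most $|C|/2$ elements of $C$. An element of
$E-C$ in $\spn{C}$ would give a circuit of size at most $|C|/2+1$, so $C$ is a
flat. By Lemma~\ref{grow}, two distinct elements of $E-C$ have their sum in
$\spn{C}$. Hence $|C|\le|C|/2+2$, so $|C|=4$.

Let $\mathcal F$ consist of the flats $F$ with $|F|\ge4$ that are obtained by
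deleting at most one vector from $W-U$, where $W=\spn{F}$ and $U$ is a
hyperplane of $W$. These flats are cyclic, and $C$ is one of them. By
Corollary~\ref{induct}, it suffices to show that every enlargement $F\cup X$ of
such a flat is in $\mathcal F$.

The coset $A$ of $W$ containing $X$ is the union of two cosets of $U$. Suppose
that $X$ meets both. By Lemma~\ref{nottwo}, $|X|\ge3$, so $X$ has an element
$x$ in one of them and distinct elements $y$ and $z$ in the other. Then $x+y$
and $x+z$ are in $W-U$, so one of them is in $F$ and $M$ has a triangle, a
contradiction. Thus $X$ lies in a single coset $A'$ of $U$.

Let $a+L$ be an affine plane in $A'$, where $L$ is a subspace of $U$. Some
coset $h+L$ is contained in $F$: either $|W-U|=4$ and $F$ is such a coset, or
$W-U$ contains at least two cosets of $L$. This set $h+L$ is a $4$-circuit and
a flat, and the coset $a+\spn{h,L}$ of its span meets $E$ in $X\cap(a+L)$. By
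Lemma~\ref{nottwo}, $|X\cap(a+L)|\ne2$. Lemma~\ref{count} now gives
$|A'-X|\le1$.

The set $(W-U)\cup A'$ is the complement in $W\cup A$ of the hyperplane
$U\cup(A-A')$, so it is an affine geometry of rank at least four. We have shown
that $F\cup X$ is obtained from it by deleting at most two points. If exactly
two are deleted, then, by \eqref{affcon}, $F\cup X$ contracts to a projective
geometry of rank at least three with two points deleted, and any projective
plane through these two points gives a diamond. Hence $F\cup X\in\mathcal F$.
\end{proof}

The next lemma gives the converse direction of Theorem~\ref{main}. Since
$AG(2,2)\cong M(C_4)$ and $P_3\ba P_1\cong M(K_4)$, it covers every matroid
listed in that theorem except the triangle.

\begin{lemma}\label{table}
For each matroid in the left column below, the right column lists all of its
connected induced minors of rank three.
\[
\begin{array}{l|l}
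M(C_n),\ n\ge4 & M(C_4)\\
M(K_n),\ n\ge4 & M(K_4)\\
P_r,\ r\ge3 & F_7\\
P_r\ba P_1,\ r\ge4 & M(K_4),\ F_7\\
AG(r-1,2),\ r\ge4 & M(C_4),\ F_7\\
AG(3,2)\ba p\cong F_7^* & M(C_4),\ M(K_4)\\
P_r\ba P_i,\ 2\le i\le r-2 & M(C_4),\ M(K_4),\ F_7\\
AG(r-1,2)\ba p,\ r\ge5 & M(C_4),\ M(K_4),\ F_7
\end{array}
\]
\end{lemma}

\begin{proof}
Contracting an element takes $M(C_n)$ to $M(C_{n-1})$ and $M(K_n)$ to
$M(K_{n-1})$. As observed in Section~\ref{enlarge}, it takes both $P_r\ba P_i$
and $AG(r-1,2)$ to $P_{r-1}$, and it takes $AG(r-1,2)\ba p$ to
$P_{r-1}\ba P_1$. So we need only find the connected rank-$3$ flats of these
matroids. The proper flats of a circuit are independent. The connected rank-$3$
flats of $M(K_n)$ are copies of $M(K_4)$, and those of $AG(r-1,2)$ and
$AG(r-1,2)\ba p$ are copies of $M(C_4)$. In $P_r\ba P_i$, a projective plane not
contained in $P_i$ gives $F_7$, $M(K_4)$, or $M(C_4)$ according as it meets
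$P_i$ in the empty set, a point, or a line. The table follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{clique}, \ref{bose}, and~\ref{affine}, every connected
diamond-free matroid is on the list. Conversely, the listed matroids are
connected. The triangle is diamond-free because it has rank two, and the others
are diamond-free by Lemma~\ref{table}.
\end{proof}

\section{Pairs of excluded induced minors}\label{pairs}

In this section, we recover the classifications for all five pairs considered
in \cite{do3}, beginning with the three that contain $M(K_4\ba e)$.

\begin{proof}[Proof of Theorems~\ref{pairK4}, \ref{pairF7}, and~\ref{pairC4}]
The triangle is in all three classes and on all three lists. By
Theorem~\ref{main}, the other connected diamond-free matroids are those in
Lemma~\ref{table}. The rows that omit $M(K_4)$ are those of $M(C_n)$, $P_r$,
and $AG(r-1,2)$. The rows that omit $F_7$ are those of $M(C_n)$, $M(K_n)$, and
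$F_7^*$. The rows that omit $M(C_4)$ are those of $M(K_n)$, $P_r$, and
$P_r\ba P_1$.
\end{proof}

The last two pairs already have short proofs \cite[Lemmas 2.2 and 2.3]{do3},
which we follow in outline. They use two classical theorems. A connected binary
matroid is a series-parallel network if and only if it has no $M(K_4)$-minor
\cite[Corollary 12.2.14]{oxley}, and a binary matroid is regular if and only if
it has no $F_7$- or $F_7^*$-minor \cite{tutte}. Call a circuit a \textit{hole}
if it is a flat with at least four elements. A matroid is \textit{chordal} if
it has no holes.

\begin{proposition}
A connected matroid is in $\exim(M(K_4),F_7)$ if and only if it is a
series-parallel network. A matroid is in $\exim(M(C_4),F_7)$ if and only if it
is chordal and regular.
\end{proposition}

\begin{proof}
Every simple minor of $M$ is a spanning restriction of an induced minor. Thus
$M$ has an $M(K_4)$-minor exactly when it has $M(K_4)$ or $F_7$ as an induced
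minor, which proves the first assertion. Likewise, $M$ has an $F_7$-minor
exactly when it has $F_7$ as an induced minor.

Next we check the fact, due to Douthitt and Oxley \cite{do2}, that
$\exim(M(C_4))$ is the class of chordal matroids. A hole contracts to $M(C_4)$.
For the converse, it suffices to lift a hole of $M/e$ to a hole of $M$. Choose
a preimage in $E$ for each of its elements. These sum to $0$ or $e$. If some
choice sums to $0$, then it is a hole of $M$. Otherwise, the preimages are
unique, and together with $e$ they form a hole.

It remains to show that a member of $\exim(M(C_4),F_7)$ has no $F_7^*$-minor.
If it has one, then it has a rank-$4$ induced minor $N$ containing
$(W-U)-\{p\}$, where $U$ is a hyperplane of the span $W$ of $N$, and
$p\in W-U$. As $N$ is chordal and $(W-U)-\{p\}$ contains a $4$-circuit, $N$ has
an element $u$ in $U$. Contracting $p+u$ identifies $u$ with $p$, so
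$N/(p+u)\cong F_7$ by \eqref{affcon}, a contradiction.
\end{proof}

\end{document}
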